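# Exact CP-CP and T-CP Relations between the Two Physical Neutrino Mass Orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CP-CP and T-CP relations tie neutrino oscillations in one mass ordering to antineutrino oscillations in the other. With physical solar parameters on both sides they have been known only as approximations, violated at first order in $\epsilon=\Delta m^2_{21}/\Delta m^2_{31}$. We show that they become exact, in all nine channels and for every density profile, after a constant shift of the matter potential and a definite change of the oscillation parameters. The transformation preserves $\Delta m^2_{21}$ and the first octant of $\theta_{12}$, and it is unique. When no shift is allowed, we give relations with a nonperturbative error bound for arbitrary profiles. The bound is of second order in $\epsilon$ in matter and of third order in vacuum. We prove that no choice of first-octant parameters improves on second order in matter.

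## I. Introduction

Long baseline experiments determine the mass ordering and the phase $\delta$ by comparing neutrinos with antineutrinos in matter. The comparison is usually displayed in the bi-probability plane [1]. Minakata, Nunokawa and Parke (MNP) [2] added the T-conjugate trajectories to this plane and explained the resulting pattern by the CP-CP and T-CP relations,

$$
\begin{aligned}
P(\nu_e\to\nu_\mu;\Delta m^2_{31},\delta)&\approx P(\bar\nu_e\to\bar\nu_\mu;-\Delta m^2_{31},\pi+\delta),\\
P(\nu_\mu\to\nu_e;\Delta m^2_{31},\delta)&\approx P(\bar\nu_e\to\bar\nu_\mu;-\Delta m^2_{31},\pi-\delta).
\end{aligned}\tag{1}
$$

The second line assumes a symmetric profile. Blom and Minakata [3] computed the leading violation of (1) at constant density, which contains terms of order $s_{13}^2\epsilon$ and $s_{13}\epsilon^2$. The constant density formulas of Minakata and Parke [4] imply that the first-order term disappears if one reverses $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$ [5] instead of $\Delta m^2_{31}$.

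MNP also gave exact relations, in which $\Delta m^2_{21}$ is reversed as well. This is equivalent to moving $\theta_{12}$ into the second octant [6], and it is the vacuum part of the generalized mass ordering degeneracy [7]. With standard interactions, solar data exclude the second octant. These exact relations therefore do not connect the two orderings that experiments must distinguish.

In this paper we obtain relations that do. Section II gives an exact transformation and proves its uniqueness. Section III treats the case where both sides must have the same matter potential, and bounds the error for any profile. Section IV gives examples, and Section V shows that the order of this error is optimal.

The idea behind Section II is the familiar symmetry of the two-flavor resonance about its peak [8], together with the use of effective parameters in matter [9]. What has to be shown is that three flavors admit an exact counterpart of this symmetry, and only one.

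## II. Exact CP-CP and T-CP relations and their uniqueness

We consider three neutrinos with

$$
i\frac{d\nu}{dx}=\Big[\frac{M}{2E}+a(x)\,\Pi\Big]\nu,\qquad M=U\,{\rm diag}(0,d,D)\,U^\dagger,\qquad \Pi={\rm diag}(1,0,0).
$$

Here $d=\Delta m^2_{21}$, $D=\Delta m^2_{31}$, and $a=\sqrt2G_FN_e$ is any real integrable function on $[0,L]$. We write $\tilde a(x)=a(L-x)$ for the reversed profile. We take $U=R_{23}\Gamma R_{13}R_{12}$ with $\Gamma={\rm diag}(1,1,e^{i\delta})$, which gives the same $M$ as the standard parameterization. Antineutrinos follow from $M\to M^*$, $a\to-a$.

We put $w_i=|U_{ei}|^2$ and assume

$$
|D|\ge5d>0,\qquad 0<\theta_{12}<\frac\pi4,\qquad 0<\theta_{13}\le\frac\pi4,\qquad 0<\theta_{23}<\frac\pi2. \tag{2}
$$

Both signs of $D$ are allowed.

**The exact relations.** The equation

$$
Q(z)\equiv\frac{w_1}{d+z}-\frac{w_2}{d-z}+\frac{w_3\,z}{(D-z)(D-d-z)}=0, \tag{3}
$$

which is a cubic once denominators are cleared, has exactly one root $z_0$ in $(-d,d)$. Define

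$$
G(z)=\frac{w_1}{z}+\frac{w_2}{z-d}+\frac{w_3}{z-D},\qquad A_0=\frac1{G(z_0+d)},\qquad M'=(z_0+d)-M-A_0\Pi, \tag{4}
$$

and $a_0=A_0/2E$. Then $A_0>0$, and $M'$ has the opposite mass ordering, the same $\Delta m^2_{21}$, and $\theta'_{12}<\pi/4$. For all flavors, energies, baselines and profiles,

$$
P(\nu_\alpha\to\nu_\beta;M,a)=P(\bar\nu_\alpha\to\bar\nu_\beta;M',\,a-a_0)\qquad\text{(CP-CP)}, \tag{5}
$$

$$
P(\nu_\beta\to\nu_\alpha;M,a)=P(\bar\nu_\alpha\to\bar\nu_\beta;M'^*,\,\tilde a-a_0)\qquad\text{(T-CP)}. \tag{6}
$$

**Uniqueness.** Let $M''$ have the ordering opposite to that of $M$, the same $\Delta m^2_{21}$, and $\theta''_{12}\le\pi/4$. Suppose that, for some real $A$,

$$
P(\nu_e\to\nu_\mu;M,a)=P(\bar\nu_e\to\bar\nu_\mu;M'',\,a-A/2E) \tag{7}
$$

at one energy, for all $L$ and all constant $a$ in some interval. Then $A=A_0$, and $M''$ has the same six oscillation parameters as $M'$. In particular, there is no exact relation of this kind without a shift.

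The parameters of $M'$ depend on neither $E$, $L$ nor the profile. For small $\epsilon$,

$$
\begin{gathered}
z_0=d\,[\cos2\theta_{12}+O(\epsilon^2)],\qquad A_0=\frac{2d\cos2\theta_{12}}{c_{13}^2}\,[1+O(\epsilon)],\\
\Delta m'^2_{31}=-\Delta m^2_{32}+3z_0-A_0\quad(\text{exactly}),\\
s'^2_{13}=s_{13}^2\,[1+4\epsilon\cos2\theta_{12}+O(\epsilon^2)],\\
\theta'_{12}=\theta_{12}+O(\epsilon^2),\qquad\theta'_{23}=\theta_{23}+O(\epsilon^2),\qquad\delta'=\delta+\pi+O(\epsilon^2).
\end{gathered}\tag{8}
$$

Thus $a_0$ is approximately twice the potential at the solar resonance.

### Derivation of the relations

We use three known identities:

$$
P(\bar\nu_\alpha\to\bar\nu_\beta;M,a)=P(\nu_\alpha\to\nu_\beta;-M,a), \tag{9}
$$

$$
P(\nu_\alpha\to\nu_\beta;M,a)=P(\nu_\alpha\to\nu_\beta;M+A\Pi+{\rm const},\,a-A/2E), \tag{10}
$$

$$
P(\nu_\beta\to\nu_\alpha;M,a)=P(\nu_\alpha\to\nu_\beta;M^*,\tilde a). \tag{11}
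$$

The first follows by conjugating the evolution equation [2]. The second moves a constant between the two terms of the Hamiltonian and drops an overall phase. The third follows by transposing the evolution operator [10].

Equation (10) with $A=A_0$, followed by (9), gives (5). Applying (11) first gives (6). It remains to show that $M'$ is a physical spectrum with the stated properties.

On $(-d,d)$, with $k=|D|/d\ge5$,

$$
\begin{aligned}
Q'(z)&=-\frac{w_1}{(d+z)^2}-\frac{w_2}{(d-z)^2}+\frac{w_3\,[D(D-d)-z^2]}{(D-z)^2(D-d-z)^2}\\
&<-\frac{c_{13}^2}{4d^2}+\frac{s_{13}^2}{d^2}\,\frac{k(k+1)}{(k-1)^2(k-2)^2}\le-\frac{c_{13}^2}{4d^2}+\frac{5s_{13}^2}{24d^2}<0 .
\end{aligned}
$$

So $Q$ decreases from $+\infty$ to $-\infty$ and has one root. Since $Q(0)=(w_1-w_2)/d>0$, the root satisfies $0<z_0<d$. Moreover

$$
G(z_0+d)>\frac{c_{13}^2}{2d}-\frac{s_{13}^2}{3d}>0,
$$

so $A_0$ is finite and positive.

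We have $\det(z-M-A\Pi)=\det(z-M)\,[1-AG(z)]$. For $A\ne0$, the eigenvalues $\lambda$ of $M+A\Pi$ are therefore the solutions of $G(\lambda)=1/A$. The eigenvector is $(\lambda-M)^{-1}|\nu_e\rangle$, and its normalized electron weight is

$$
W(\lambda)=-\frac1{A^2G'(\lambda)} . \tag{12}
$$

Direct subtraction gives

$$
G(z)-G(z+d)=\frac{d}{z}\,Q(z). \tag{13}
$$

Hence both $z_0$ and $z_0+d$ are eigenvalues of $M+A_0\Pi$. The trace gives the third, $\lambda_3=D+A_0-2z_0$.

If $D>0$, the largest eigenvalue is at least $D$, so $\lambda_3-(z_0+d)>3d$. If $D<0$, all terms of $G(z_0+d)$ are positive and $A_0<2d/c_{13}^2$. The variational principle then gives $\lambda_3\le D+s_{13}^2A_0<-3d$. In both cases the third level stays well separated, on its original side of the pair.

The eigenvalues of $M'$ are thus $0$, $d$ and $z_0+d-\lambda_3$. The solar splitting is unchanged and the ordering is reversed.

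The state $\nu_1'$ comes from the eigenvalue $z_0+d$, and $\nu_2'$ from $z_0$. Differentiating (13) at $z_0$ and using (12), we find

$$
\frac1{|U'_{e2}|^2}-\frac1{|U'_{e1}|^2}=-A_0^2\,\frac{d}{z_0}\,Q'(z_0)>0 .
$$

This is $\theta'_{12}<\pi/4$, which completes the derivation.

### Proof of uniqueness

Put $N=-M''-A\Pi$. By (9) and (10), Eq. (7) says that $M$ and $N$ give the same $P(\nu_e\to\nu_\mu)$. By analyticity they do so for every constant $a$. We choose units with $2E=1$, and show first that $N$ equals $M$ up to a constant and flavor phases.

Let $\lambda_i$ be the eigenvalues of $M+a\Pi$. They are distinct and strictly increasing in $a$. Every eigenvector has a nonzero electron component, so the states $\nu(L)$ evolved from $\nu_e$ span flavor space. The appearance amplitude is

$$
\nu_\mu(L)=\sum_it_ie^{-i\lambda_iL},\qquad t_i=\frac{M_{\mu e}(\lambda_i-M_{\tau\tau})+M_{\mu\tau}M_{\tau e}}{\prod_{j\ne i}(\lambda_i-\lambda_j)} .
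$$

The numerator is a polynomial of degree at most one in $\lambda_i$, with coefficients independent of $a$. It is not identically zero, because the $\nu(L)$ span. For large $a$, therefore, no $t_i$ vanishes. The three level spacings are then also distinct, so the probability contains exactly three positive frequencies in $L$.

It follows that $N+a\Pi$ has the same spacings, and that the traceless parts of the two matrices have equal or opposite spectra. Opposite spectra are impossible at large $a$, since both determinants behave as $2a^3/27$.

After a constant is added to $N$, the characteristic polynomials therefore agree for all large $a$. Thus $N$ and $M$ have the same eigenvalues and the same function $G$, hence the same $w_i$. Consequently $N=VMV^\dagger$ for a unitary $V$ that fixes $|\nu_e\rangle$.

Let $t_i'$ be the coefficients for $N$. Comparing Fourier coefficients gives $t'_it'^*_j=t_it_j^*$ for all $i\ne j$. With three nonzero $t_i$, this forces $t_i'=e^{i\chi}t_i$. So $(V\nu(L))_\mu=e^{i\chi}\nu_\mu(L)$ for all $L$. The muon row of $V$ is then $(0,e^{i\chi},0)$, and $V$ is diagonal.

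We have shown that $M''={\rm const}-M-A\Pi$ up to flavor phases. If $A=0$, then $\theta''_{12}=\pi/2-\theta_{12}$, which is excluded.

If $A\neq0$, the solar pair of $M''$ comes from eigenvalues $z$ and $z+d$ of $M+A\Pi$. They are the lowest two for $D>0$ and the highest two for $D<0$. By interlacing, $z\in(0,d)$ when $A>0$, and $z+d\in(0,d)$ when $A<0$. In either case $0<|z|<d$, and (13) gives $Q(z)=0$. Hence $z=z_0$ and $A=A_0$, as claimed.

### Expansion of the parameters

With $z=d\xi$, Eq. (3) reads

$$
\frac{c_{12}^2}{1+\xi}-\frac{s_{12}^2}{1-\xi}=O(\epsilon^2\tan^2\theta_{13}).
$$

This gives $z_0$, and then $A_0$, as in (8). Substitution in $\tan^2\theta'_{12}=G'(z_0+d)/G'(z_0)$ gives $\tan^2\theta_{12}$, with a correction of the same order.

To first order, the third eigenvector changes by $(A_0/D)\,s_{13}\,(|\nu_e\rangle-s_{13}|\nu_3\rangle)$. This gives $s'_{13}$. It also shows that the eigenvector stays in the plane of $|\nu_e\rangle$ and $|\nu_3\rangle$, so the factor $R_{23}\Gamma$ changes only at $O(\epsilon^2)$.

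Finally, exchanging the first two columns of $R_{12}(\theta)$ gives ${\rm diag}(1,-1,1)R_{12}(\pi/2-\theta)$. Up to flavor phases, the extra sign adds $\pi$ to $\delta$.

## III. CP-CP and T-CP relations at a common matter potential

The trajectories in a single diagram share one energy and one profile. By Section II, the relations between them cannot be exact for all baselines and densities. We now give an accurate form of them. Define

$$
\omega=\frac{\Delta m^2_{21}}{2E},\qquad\kappa=\omega s_{12}c_{12},\qquad h=\omega\cos2\theta_{12},\qquad\Delta=\frac{\Delta m^2_{ee}}{2E}.
$$

A hat on a probability will mean that $\Delta m^2_{ee}$ is reversed, while $\Delta m^2_{21}$ and all three angles are unchanged.

**The bounded relations.** For every profile, energy and baseline,

$$
\left|\sqrt{P(\nu_e\to\nu_\mu;\delta,a)}-\sqrt{\hat P(\bar\nu_e\to\bar\nu_\mu;\pi+\delta+hL,a)}\right|\le\eta, \tag{14}
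$$

$$
\left|\sqrt{P(\nu_\mu\to\nu_e;\delta,a)}-\sqrt{\hat P(\bar\nu_e\to\bar\nu_\mu;\pi-\delta+hL,\tilde a)}\right|\le\eta, \tag{15}
$$

where

$$
\begin{aligned}
\eta={}&c_{23}\,\kappa h\Big(1+\frac{\kappa^2L^2}3\Big)\min\Big\{c_{13}\!\int_0^L\!x(L-x)|a(x)|\,dx,\ \frac{L^2}2\Big\}\\
&+s_{23}\,\frac{\kappa^2hL^3}3\,\min\Big\{1,\ s_{13}\Big(1+\frac{|\Delta|L}4\Big)\Big\}.
\end{aligned}\tag{16}
$$

The probabilities themselves differ by at most $\eta\,(2\sqrt P+\eta)$. No expansion or adiabatic approximation is involved, and the bound holds through the resonances. Its first term is of second order in $\omega$ and vanishes in vacuum. Its second term is of third order.

To derive (14), remove $R_{23}\Gamma$ by a change of basis [11] and subtract $s_{12}^2\omega$ from the Hamiltonian. Let $e_1,e_2,e_3$ be the new basis vectors, and put $n=(c_{13},0,-s_{13})^T$ and $p=(s_{13},0,c_{13})^T$. The Hamiltonian is $H^+$, where

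$$
H^\pm=H_0(x)+\kappa\,(ne_2^T+e_2n^T)\pm h\,e_2e_2^T,\qquad H_0=\Delta\,pp^T+a(x)\,e_1e_1^T .
$$

The operator $H_0$ acts only on components 1 and 3.

By (9), the hatted antineutrino is equivalent to a neutrino with parameters $(\Delta,-\kappa,-h)$. The sign of $\kappa$ is restored by $e_2\to-e_2$, which cancels the $\pi$ in the phase. Let $\psi^\pm(x)$ evolve under $H^\pm$ from $e_1$. The two probabilities in (14) are then $|\mathcal A^\pm|^2$, with

$$
\mathcal A^+=c_{23}\psi_2^+(L)+s_{23}e^{i\delta}\psi_3^+(L),\qquad\mathcal A^-=c_{23}\psi_2^-(L)+s_{23}e^{i(\delta+hL)}\psi_3^-(L).
$$

Put $\phi=\psi^+-\psi^-$. We have

$$
\mathcal A^+-e^{-ihL}\mathcal A^-=c_{23}e^{-ihL/2}B+s_{23}e^{i\delta}\phi_3(L), \tag{17}
$$

where $B=e^{ihL/2}\psi_2^+(L)-e^{-ihL/2}\psi_2^-(L)$.

We first bound $\phi$. For a Hermitian evolution equation with a source and zero initial value, the norm of the solution is at most the integral of the norm of the source. We apply this three times:

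- The component $\psi_2^\pm$ has source $\kappa\,n^T\psi^\pm$.
- The vector $\phi$, evolving under $H^+$, has source $2h\psi_2^-e_2$.
- The pair $(\phi_1,\phi_3)$, evolving under $H_0$, has source $\kappa\phi_2n$.

In turn, these give

$$
|\psi_2^\pm|\le\kappa x,\qquad\|\phi\|\le\kappa hx^2,\qquad|\phi_1|,\,|\phi_3|\le\frac{\kappa^2hx^3}3 . \tag{18}
$$

The component $\phi_3$ alone has source $s_{13}(\Delta c_{13}\phi_1-\kappa\phi_2)$. Hence also

$$
|\phi_3(L)|\le s_{13}\,\frac{\kappa^2hL^3}3\Big(1+\frac{|\Delta|L}4\Big).
$$

Together with (18), this gives the second term of (16).

Next we bound $B$. In vacuum, the amplitude from $e_1$ to $e_2$ over a distance $x$ is

$$
-ic_{13}\,\sigma(x)\,e^{\mp ihx/2},\qquad\sigma(x)=\sin2\theta_{12}\sin\frac{\omega x}2,\qquad|\sigma(x)|\le\kappa x .
$$

Treating $a\psi_1^\pm e_1$ as a source for the vacuum equation gives, exactly,

$$
e^{\pm ihL/2}\psi_2^\pm(L)=-ic_{13}\sigma(L)-c_{13}\int_0^L\sigma(L-x)\,a(x)\,e^{\pm ihx/2}\psi_1^\pm(x)\,dx .
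$$

The vacuum term cancels in $B$, which is the reason for the phase offset $hL$. What remains is

$$
B=-c_{13}\int_0^L\sigma(L-x)\,a(x)\left[e^{ihx/2}\psi_1^+-e^{-ihx/2}\psi_1^-\right]dx . \tag{19}
$$

By (18), the bracket has modulus at most $hx\,(1+\kappa^2L^2/3)$. This gives the first entry of the first minimum in (16).

For the second entry, integrate the equation for $\psi_2^\pm$ directly:

$$
e^{\pm ihL/2}\psi_2^\pm(L)=-i\kappa\int_0^Le^{\pm ih(x-L/2)}\,n^T\psi^\pm\,dx .
$$

It follows that

$$
|B|\le\kappa\int_0^L\Big(2h\,\big|x-\tfrac L2\big|+\frac{\kappa^2hx^3}3\Big)dx=\frac{\kappa hL^2}2\Big(1+\frac{\kappa^2L^2}6\Big).
$$

The triangle inequality in (17) now proves (14). Relation (15) follows from (11), because $\eta$ is the same for $a$ and $\tilde a$.

The same proof covers $\nu_e\leftrightarrow\nu_\tau$, with $s_{23}$ and $c_{23}$ exchanged in $\eta$. For $\nu_e$ survival, (18) gives the density-independent bound $\kappa^2hL^3/3$ in place of $\eta$.

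## IV. Further examples

The numbers below are evaluations of the formulas above. We use the normal ordering values [12]

$$
s_{12}^2=0.308,\quad s_{13}^2=0.02215,\quad d=7.49\times10^{-5}\ {\rm eV}^2,\quad D=2.513\times10^{-3}\ {\rm eV}^2,
$$

with $\theta_{23}=\pi/4$ and a constant $Y_e\rho=1.5\ {\rm g\,cm^{-3}}$.

Equation (8) gives $A_0\simeq5.9\times10^{-5}\ {\rm eV}^2$, $\Delta m'^2_{31}\simeq-2.41\times10^{-3}\ {\rm eV}^2$ and $s'^2_{13}\simeq1.05\,s_{13}^2$.

At constant density the probabilities depend on $E$, $L$ and $a$ only through $L/E$ and $aE$. The shift in potential can then be traded for a shift in energy. At the same density on both sides, and for $E>E_0$, Eq. (5) becomes

$$
P(\nu_\alpha\to\nu_\beta;M;E,L)=P\big(\bar\nu_\alpha\to\bar\nu_\beta;M';\,E-E_0,\,L(1-E_0/E)\big),
$$

where $E_0=A_0/2a\simeq0.26$ GeV.

For $E<E_0$ the partner is instead a neutrino of energy $E_0-E$, with matrix $M'^*$ and the same $L/E$. At $E=E_0/2$ the two energies coincide. There the two orderings, with parameters $M$ and $M'^*$, are exactly degenerate in all nine neutrino channels and at every baseline.

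At a common energy and potential, Eq. (16) gives:

| $L$ (km) | $E$ (GeV) | offset $hL$ | $\eta$ |
|---|---|---|---|
| 3000 | 13 | $1.0^\circ$ | $7\times10^{-5}$ |
| 1300 | 2.5 | $2.2^\circ$ | $1.6\times10^{-4}$ |
| 810 | 2.0 | $1.7^\circ$ | $6\times10^{-5}$ |
| 295 | 0.6 | $2.1^\circ$ | $3.5\times10^{-5}$ |

The first row has the baseline and mean energy of Fig. 1 of MNP. For $P\le0.1$, the error in probability is at most about $10^{-4}$ in every row.

For comparison, (1) mismatches $|\Delta|$ by $2s_{12}^2\omega$. In vacuum this changes $\sqrt P$ at first order by $s_{23}s_{12}^2\sin2\theta_{13}\,\omega L\,|\cos(\Delta L/2)|$. At the $L/E$ of the first row this is $2\times10^{-3}$, whereas the vacuum value of $\eta$ is below $4\times10^{-7}$.

The bounds also refine the geometry of the diagram. Under $a\to-a$, $\delta\to-\delta$, Eq. (14) relates the antineutrino probability at $\delta$ to the hatted neutrino probability at $\pi+\delta-hL$. The two coordinates of a CP trajectory thus receive opposite phase offsets. After reflection in the diagonal, the ellipses for the two orderings have the same projections on both axes, up to $\eta$ in $\sqrt P$. Their shapes differ through the relative phase $2hL$, even in vacuum.

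## V. Parameter degeneracy at a common potential

In (14) we kept the mixing angles fixed. One might hope to absorb the remaining second-order error into them, perhaps with parameters tuned separately for each $E$ and $L$. This cannot be done.

**Optimality.** Fix $E$, $L$, $\Delta\ne0$, $\delta$, and angles obeying (2). Fix also a compact interval $I$ of constant potentials, of positive length, and a number $K>0$. There is a $c>0$ such that, for all sufficiently small $\omega$,

$$
\max_{a\in I}\big|P(\nu_e\to\nu_\mu;M,a)-P(\bar\nu_e\to\bar\nu_\mu;M'',a)\big|\ge c\,(\omega L)^2 \tag{20}
$$

for every $M''$ with the opposite ordering, the same $\Delta m^2_{21}$, $\theta''_{12}\le\pi/4$ and $|\Delta m''^2_{31}|\le K$.

To prove this, set $L=1$ and suppose that the left side is $o(\omega^2)$ along a sequence $\omega\to0$. As in Section III, the antineutrino probability equals a neutrino probability, whose parameters we mark with double primes. They obey $0\le\kappa''\le\omega$ and $-\omega\le h''\le0$. The sign of $h''$ is where the octant condition enters.

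*Zeroth order.* At $\omega=0$ the probability is

$$
P_0=\mathcal N\,\frac{\sin^2(\Omega/2)}{\Omega^2},\qquad\Omega^2=(a-a_R)^2+4g^2,
$$

with $g=\Delta s_{13}c_{13}$, $a_R=\Delta\cos2\theta_{13}$ and $\mathcal N=4g^2s_{23}^2$.

This entire function of $a$ determines $t=(\mathcal N,a_R,g^2)$. It decays on the real axis, so $a_R$ is its only center of symmetry. Its smallest zero in the variable $(a-a_R)^2$ is $4\pi^2-4g^2$. The normalization then fixes $\mathcal N$.

Given the sign of $\Delta$, the entries of $t$ are smooth coordinates for $(\Delta,\theta_{13},\theta_{23})$. By compactness, the double-primed values of these parameters converge to the unprimed ones.

*Second order.* The amplitude $\psi_2$ is odd in $\kappa$. The amplitude $\psi_3$ is even in $\kappa$, and is independent of $h$ at $\kappa=0$. So

$$
\psi_2=\kappa\,(u+hv)+O(\omega^3),\qquad\psi_3=b+\kappa^2b_2+O(\omega^3),
$$

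with coefficients smooth in $a$ and $t$. With $\zeta=\kappa e^{i\delta}$,

$$
P=P_0+\sin2\theta_{23}\,{\rm Re}\big[\zeta\,b\,(u+hv)^*\big]+|\zeta|^2F(a,t)+O(\omega^3)
$$

for a smooth function $F$. Put

$$
\Lambda=|t-t''|+|\zeta-\zeta''|+|\zeta h-\zeta''h''| .
$$

Then, uniformly on $I$,

$$
\begin{aligned}
P-P''={}&(t-t'')\cdot\nabla_tP_0+\sin2\theta_{23}\,{\rm Re}\big[(\zeta-\zeta'')\,bu^*+(\zeta h-\zeta''h'')\,bv^*\big]\\
&+o(\Lambda)+O(\omega^3).
\end{aligned}\tag{21}
$$

Seven real functions of $a$ appear here: the three components of $\nabla_tP_0$, and the real and imaginary parts of $bu^*$ and $bv^*$. We show below that they are linearly independent on $I$. The maximum modulus of the first line of (21) is then at least $c_1\Lambda$, with a fixed $c_1>0$.

On the other hand, once $|h''|\le1$,

$$
\Lambda\ge|\zeta h-\zeta''h''|+|h''|\,|\zeta-\zeta''|\ge\kappa\,(h-h'')\ge\kappa h=\tfrac14\,\omega^2\sin4\theta_{12}.
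$$

This contradicts the assumption and proves (20).

*Linear independence.* Write the two eigenvalues of $H_0$ on the 1-3 plane as $\Delta c_{13}^2+y$ and $\Delta c_{13}^2-g^2/y$, with $y>0$. Then

$$
a=a_R+y-\frac{g^2}y,\qquad\Omega=y+\frac{g^2}y .
$$

Put $X=e^{iy}$ and $Y=e^{ig^2/y}$. The monomials $X^jY^l$, with integer $j$ and $l$, are linearly independent over the rational functions of $y$. Indeed, any linear relation continues analytically to complex $y$. The coefficient of each $X^j$ is meromorphic at infinity, so the limit $y\to-i\infty$ makes these coefficients vanish one by one. The same argument at $y=0$ separates the powers of $Y$.

Solving the evolution equation at $\kappa=0$ and to first order in $\kappa$ gives

$$
b=\frac g\Omega\,e^{-i\Delta c_{13}^2}\,(X^{-1}-Y),
$$

$$
u+hv+O(h^2)=n^T(h-H_0)^{-1}\big(e^{-ih}-e^{-iH_0}\big)e_1 .
$$

Thus $u$ and $v$ are rational combinations of $1$, $X^{-1}$ and $Y$. Their coefficients of $1$, which we call $u_0$ and $v_0$, follow from

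$$
n^T(h-H_0)^{-1}e_1=\frac{c_{13}(h-\Delta)}{h^2-h(a+\Delta)+a\Delta c_{13}^2}.
$$

They are

$$
u_0=-\frac1{c_{13}a},\qquad v_0=-\frac1{c_{13}^3a^2}+\frac1{c_{13}a}\Big(i-\frac{\tan^2\theta_{13}}\Delta\Big).
$$

Suppose that $\tau\cdot\nabla_tP_0+{\rm Re}\,[\alpha\,bu^*+\beta\,bv^*]=0$ on $I$, with $\tau$ real and $\alpha,\beta$ complex. The first term contains only the monomials $1$ and $(XY)^{\pm1}$. The coefficient of $Y$ in the whole expression is a nonzero multiple of $\alpha u_0^*+\beta v_0^*$. Its $a^{-2}$ term gives $\beta=0$, and then $\alpha=0$.

We are left with $\tau\cdot\nabla_tP_0=0$. The coefficient of $\sin\Omega$ shows that the variation of $\Omega$ vanishes for all $a$. So the variations of $a_R$ and $g^2$ vanish, and then that of $\mathcal N$ does too. Hence $\tau=0$, which completes the proof.

## VI. Discussion and Conclusions

The CP-CP and T-CP relations have an exact form, Eqs. (5) and (6), in which both sides have the same $\Delta m^2_{21}$ and a first-octant $\theta_{12}$. It holds in every channel and for every profile. It also holds when $\Delta m^2_{21}L/E$ is large, where the expansion behind (1) fails. In terms of neutrinos alone, the transformation is the reflection $a\to a_0-a$. The symmetry between the two physical orderings is therefore centered near the solar resonance rather than on the vacuum.

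Exactness requires a shifted potential and a change of about 5% in $s_{13}^2$, and the uniqueness proof shows that neither can be avoided. Where $a(x)<a_0$, the shifted profile is negative and the relation is a formal identity. At constant density it always connects two physical configurations. It does not prevent a determination of the ordering from data at several energies.

At a common potential, reversing $\Delta m^2_{ee}$ and adding the phase offset $hL$ reduces the violation from first order in $\epsilon$ to second order in matter and third order in vacuum. The error is bounded by (16) for any profile. This part of our result concerns the channels that involve $\nu_e$. We have not computed the constant in the lower bound (20), but that bound and (16) together fix the best attainable order in matter at $\epsilon^2$.
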